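# Denominators of volumes of representations: only the primes 2 and 3 occur

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n=2m\ge4$, let $M=\Gamma\backslash\mathbb H^n$ be an oriented complete hyperbolic manifold of finite volume, and let $\rho:\Gamma\to\mathrm{Isom}^+(\mathbb H^n)$ be a representation. Put
$$v(\rho)=\frac{2\,\mathrm{Vol}(\rho)}{\mathrm{Vol}(S^n)}.$$

**Previous results.** The main theorem of Bucher, Burger and Iozzi [BBI] states:

- (a) $v(\rho)\in\mathbb Z$ if all cusp sections of $M$ are tori;
- (b) $B_{n-1}v(\rho)\in\mathbb Z$ in general.

Here $B_d$ is the least common multiple of the orders of the holonomy groups of closed flat $d$-manifolds. S. Kim [K] gave a second argument for the same statements. I know of no stronger result.

Mapping tori show that for $d\ge3$ the number $B_d$ is divisible by $4$ and by $\mathrm{lcm}(1,\dots,d)$. So the bound in (b) grows at least exponentially and involves every prime below $n$.

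**New results.** We remove all primes other than 2 and 3, and we obtain a polynomial bound. Let $\ell=\lceil\log_2n\rceil$, let $3^\nu$ be the largest power of 3 dividing $n-2$, and put
$$D_n=4^{\ell+1}\,3^{\nu+1}<24n^3 .$$

**Theorem A.**
1. For every $M$ and $\rho$, we have $\gcd(D_n,B_{n-1})\,v(\rho)\in\mathbb Z$.
2. If every cusp section has first Betti number at least 2, then $4^{\ell+1}v(\rho)\in\mathbb Z$.
3. If every cusp section is a torus, then $2v(\rho)\in\mathbb Z$.

Part 1 is strictly stronger than (b) for every $n\ge6$. For $n=4$ it gives the denominator 12. The next theorem shows that this is optimal, and that the factor 2 in part 3 cannot be removed.

**Theorem B.** For $n=4$ there exist:
1. a manifold with only toric cusps and a representation with $v(\rho)=1/2$;
2. a manifold and a representation with $v(\rho)=1/4$;
3. a manifold and a representation for which $v(\rho)$ has denominator 3 or 6.

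Hence in dimension 4 the numbers $v(\rho)$ generate exactly $\frac1{12}\mathbb Z$, and those coming from manifolds with toric cusps generate exactly $\frac12\mathbb Z$.

In particular, **statement (a) is false**. The proof of [BBI, Lemma 5.6] (arXiv numbering) asserts that an abelian subgroup of $\mathrm O(2)$ not contained in $\mathrm{SO}(2)$ has order two, which overlooks the diagonal four-group. The proof of [K, Lemma 2.5] assumes that a solid angle tends to zero when the opposite face degenerates, which can fail if the limiting face contains the apex. Both papers deduce (b) from their analysis of tori, so we also reprove (b).

Theorem A follows from a result on the Cheeger–Simons invariant $\hat e(C,\sigma)\in\mathbb R/\mathbb Z$, recalled in §2.

**Theorem C.** Let $C$ be a closed oriented flat $(n-1)$-manifold with holonomy group $F$, and let $\sigma:\pi_1C\to\mathrm{SO}(n)$ be a representation. The order of $\hat e(C,\sigma)$ divides both $D_n$ and $\mathrm{lcm}(4,|F|)$. It is a power of 2 if $b_1(C)\ge2$, and it divides 2 if $C$ is a torus. The orders 2 and 3 occur for every even $n\ge4$.

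The last sentence answers negatively, in every even dimension $n\ge 4$, the Question in [BBI, §1] on the vanishing of the bounded Euler class on flat manifolds. For $n\ge6$, I do not claim that $D_n$ is optimal or that non-integral volumes occur.

## 2. The cusp invariant

Let $\xi$ be an oriented Euclidean bundle of rank $n$, with a metric connection, over a compact oriented $n$-manifold $N$. Let $s$ be a unit section over $\partial N$. Chern's Gauss–Bonnet formula gives
$$\int_N\mathrm{Eu}(\xi)+\int_{\partial N}s^*\Theta\in\mathbb Z. \tag{1}$$
Here $\mathrm{Eu}$ is the Euler form and $\Theta$ is the natural transgression form on the sphere bundle. For a flat connection, $\Theta$ is the volume form $\Omega$ of $S^{n-1}$, normalized to have total volume 1.

A flat oriented Euclidean bundle of rank $n$ over a manifold $X$ has a natural class $\hat e\in H^{n-1}(X;\mathbb R/\mathbb Z)$, whose Bockstein is the Euler class up to sign [CS]. On a closed oriented $(n-1)$-manifold $C$, with holonomy representation $\sigma$, its value is
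$$\hat e(C,\sigma)=\int_Cs^*\Omega \mod\mathbb Z,$$
where $s:\widetilde C\to S^{n-1}$ is any smooth $\sigma$-equivariant map. Such maps exist because $S^{n-1}$ is $(n-2)$-connected. When $\sigma$ has finite image, this is the cusp invariant of [BBI] up to sign, since the Bockstein is an isomorphism for finite groups.

We use three properties.

- **(E1)** Passing to a $k$-fold cover multiplies $\hat e$ by $k$. Reversing the orientation of $C$, or of $\mathbb R^n$, changes its sign.
- **(E2)** $\hat e=0$ if $\sigma$ fixes a nonzero vector.
- **(E3)** $\hat e$ is constant along smooth paths $\sigma_t$.

The first two are clear. For (E3), the path gives a connection over $C\times[0,1]$ that is flat on each slice. Its curvature is a multiple of $dt$, so its Pfaffian vanishes because $m\ge2$. Now apply (1).

The volume of a representation is multiplicative under finite covers. Suppose that each cusp group has a fixed point in $\overline{\mathbb H}{}^n$ under $\rho$. Then the volume can be computed in either of the following ways [KK, §§3–4].

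- **(V1)** It equals $\int_MD^*\mathrm{vol}$, where $D:\mathbb H^n\to\mathbb H^n$ is a piecewise smooth equivariant map that, on each cusp, is a geodesic cone to such a fixed point.
- **(V2)** It equals the sum of the signed volumes of the images of the simplices of a triangulation of the end compactification of $M$. Here the cusps are vertices and the simplices are mapped equivariantly to geodesic simplices.

The following is a version of the congruence in [BBI, §4].

**Proposition 1.** Let $C_i$ be the cusp sections of $M$. Then
$$(-1)^{m+1}v(\rho)\equiv\sum_i\epsilon_i \mod \mathbb Z,$$
where each $\epsilon_i$ is either $0$ or $\hat e(C_i,\sigma_i)$ for some $\sigma_i:\pi_1C_i\to\mathrm{SO}(n)$. If $\rho(\pi_1C_i)$ fixes a point of $\mathbb H^n$, we may take $\epsilon_i=\hat e(C_i,\sigma_i)$ with $\sigma_i$ the isotropy representation at that point.

*Proof.* The virtually abelian group $\rho(\pi_1C_i)$ is elementary. So either (I) it preserves a point or a geodesic $X_i\subset\mathbb H^n$, or (II) it fixes an ideal point.

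Choose a smooth equivariant map $D$ with the following form on the lift of $C_i\times[0,\infty)$. In case (I), $D(x,t)=D(x,0)\in X_i$. In case (II), $D(x,t)=\Phi_tD(x,0)$, where $\Phi_t$ is the flow of the unit vector field $\eta$ pointing to the fixed ideal point.

Then $\mathrm{Vol}(\rho)=\int_MD^*\mathrm{vol}$ by (V1). If some $X_i$ is a geodesic, first pass to a finite cover with toric cusps. There the cusp group fixes a point of $\overline X_i$, and coning to it inside $X_i$ adds no volume.

The bundle $D^*T\mathbb H^n$ descends to $M$ and has Euler form $(-1)^m\frac2{\mathrm{Vol}(S^n)}D^*\mathrm{vol}$. Apply (1) to $M$ truncated at depth $t$.

In case (I), the bundle is flat on the cusp, and the boundary term is $\hat e(C_i,\sigma_i)$, where $\sigma_i$ is its holonomy.

In case (II), take $s=D^*\eta$. The form $\eta^*\Theta$ is invariant under a transitive group of isometries, so it is bounded. The singular values of $d\Phi_t$ are $1,e^{-t},\dots,e^{-t}$. The boundary term is therefore $O(e^{-(n-2)t})$. Let $t\to\infty$. ∎

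Thus Theorem C implies Theorem A.

In §§3–5 we write $C=V/\Lambda$, where $V=\mathbb R^{n-1}$. The translation lattice is $A\subset\Lambda$, and $F=\Lambda/A$.

## 3. Products and tori

**Lemma 2.** If $C=Y\times S^1$, then $2\hat e(C,\sigma)=0$.

*Proof.* Let $z$ generate $\pi_1S^1$. Write $\sigma(z)=J\exp X$, where $J$ is $-1$ on the $(-1)$-eigenspace of $\sigma(z)$ and $+1$ on its orthogonal complement, and $X$ is the principal logarithm of $J\sigma(z)$. Both commute with $\sigma(\pi_1Y)$.

By (E3) we may replace $\sigma(z)$ by $J$. The reflection of $S^1$ then preserves $\sigma$ and reverses the orientation of $C$. Hence $\hat e=-\hat e$. ∎

**Example 3.** On $C=\mathbb R^{n-1}/\mathbb Z^{n-1}$ take
$$\sigma(a)=\mathrm{diag}\big((-1)^{a_1},\dots,(-1)^{a_{n-1}},(-1)^{\sum a_i}\big).$$
The map
$$x\mapsto\big(\sin\pi x_1,\dots,\sin\pi x_{n-1},\textstyle\prod_i\cos\pi x_i\big)$$
is equivariant and never zero. After normalization it sends $[-\frac12,\frac12]^{n-1}$ to the upper hemisphere and the boundary of this cube to the equator. The north pole has a single preimage, which is regular. Thus $\hat e(C,\sigma)=1/2$.

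**Lemma 4.** The order of $\hat e(C,\sigma)$ divides $\mathrm{lcm}(4,|F|)$.

*Proof.* Let $T=V/A$. Then $|F|\,\hat e(C,\sigma)=\hat e(T,\sigma|_A)$, and this has order at most 2. So it suffices to show that $\hat e(T,\sigma|_A)\ne0$ implies $4\nmid|F|$.

Assume $\hat e(T,\sigma|_A)\neq0$. Every homomorphism $A\to\mathrm{SO}(2)$ deforms to the trivial one, so by (E2) and (E3) none is a summand of $\sigma|_A$. Hence $\sigma|_A$ is a sum of $n$ distinct characters $A\to\{\pm1\}$.

Moreover, $\sigma$ kills no primitive element of $A$. Otherwise we could pull back $s$ from an $(n-2)$-torus, and $s^*\Omega$ would vanish. Thus $\sigma$ is injective on $A/2A$. Comparing orders, it identifies $A/2A$ with the group of all diagonal matrices in $\mathrm{SO}(n)$.

The group $\sigma(\Lambda)$ permutes the $n$ eigenlines, so it consists of signed permutation matrices. The product of the nonzero entries defines a homomorphism $\mu:F\to\{\pm1\}$.

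Suppose $\ker\mu$ contains an involution. We can choose a lift $\gamma\in\Lambda$ of it such that $\sigma(\gamma)$ is a permutation matrix. Then $\sigma(\gamma^2)$ is a diagonal permutation matrix, hence the identity. So $\gamma^2=a^2$ for some $a\in A$, and $a$ commutes with $\gamma$ because $a^2$ does. Then $\gamma a^{-1}$ has order 2, although $\Lambda$ is torsion-free. Therefore $\ker\mu$ has odd order. ∎

## 4. The prime 2

We use the following standard fact [Go, Theorem 5.4.10].

**(P)** A finite $p$-group with no normal subgroup isomorphic to $(\mathbb Z/p)^2$ is cyclic if $p$ is odd, and has a cyclic subgroup of index at most 2 if $p=2$.

**Lemma 5.** Let a finite 2-group $F$ act on a nonzero lattice $L$ of rank less than $2^r$. Then there are a subgroup $F'$, an $F'$-invariant vector $z\in L$, and an $F'$-invariant homomorphism $u:L\to\mathbb Z$ such that $[F:F']\,u(z)$ divides $2^{2r-1}$.

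*Proof.* We may assume that the action is faithful. If $|F|\le2^{2r-1}$, take $F'=1$ and any $z,u$ with $u(z)=1$. This covers $r=1$. Now let $r\ge2$ and $F\neq1$, and argue by induction on $r$.

Suppose some involution $c\ne-1$ in $F$ has centralizer $F_1$ of index at most 2. The lattices $L^\pm=\ker(c\mp1)$ are nonzero and $F_1$-invariant. One of them has rank less than $2^{r-1}$. Induction gives $F'\le F_1$, $z$ and $u_1$ for that lattice. Put $u=u_1\circ(1\pm c)$. Then $[F:F']u(z)$ divides $4[F_1:F']u_1(z)$, which divides $2^{2r-1}$.

Suppose there is no such involution. Then $F$ has no normal four-subgroup, since such a subgroup has centralizer of index at most 2. By (P), $F$ has a nontrivial cyclic subgroup $Z$ of index at most 2. The involution of $Z$ is central in $F$, so it equals $-1$. A generator of $Z$ therefore has minimal polynomial $x^{|Z|/2}+1$. Hence $|Z|/2\le2^{r-1}$, and $|F|\le2^{r+1}\le2^{2r-1}$. ∎

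**Proposition 6.** The 2-part of the order of $\hat e(C,\sigma)$ divides $4^{\ell+1}$.

*Proof.* Passing to a cover of odd degree, we may assume that $F$ is a 2-group. By Lemma 2 we may assume $F\ne1$. Let $c\in F$ be a central involution, with eigenspaces $V^\pm$, and let $\tilde c\in\Lambda$ lift it. Choose the origin so that $\tilde c(0)\in V^+$.

For $\gamma\in\Lambda$ with linear part $g$, let $b(\gamma)$ be the $V^-$-component of $\gamma(0)$. Then $b(\gamma\gamma')=b(\gamma)+gb(\gamma')$. The commutator $[\gamma,\tilde c]$ lies in $A$ and has $V^-$-component $2b(\gamma)$. Applying $1-c$ gives
$$4b(\gamma)\in L:=A\cap V^-.$$

The lattice $L$ is nonzero, of rank less than $2^\ell$. Take $F',z,u$ from Lemma 5, and let $\Lambda'$ be the preimage of $F'$ in $\Lambda$. Then $z$ is central in $\Lambda'$. The formula $t(\gamma)=u(4b(\gamma))$ defines a homomorphism $\Lambda'\to\mathbb Z$ with $t(z)=4u(z)$.

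The subgroup $\ker t\times\langle z\rangle$ has index in $\Lambda$ dividing $4[F:F']u(z)$, and hence dividing $2^{2\ell+1}$. Extend $u$ linearly to $V$, by zero on $V^+$. The splitting $V=\ker u\oplus\mathbb Rz$ shows that the corresponding cover is a product $Y\times S^1$. Apply Lemma 2 and (E1). ∎

## 5. Odd primes

**Lemma 7.** Every $\sigma:\Lambda\to\mathrm{SO}(n)$ deforms smoothly to a representation with finite image.

*Proof.* Decompose $\mathbb C^n=\bigoplus E_\chi$ according to the characters of $A$. The group $F\times\{\pm1\}$ permutes the characters that occur, with $-1$ acting by complex conjugation.

Let $S$ be the stabilizer of $\chi$. The compact abelian Lie group $\mathrm{Hom}(A,\mathrm U(1))^S$ has identity component $\{e^{i\xi}:\xi\in(V^*)^S\}$, and each of its components contains a torsion element. So we can choose $\xi_\chi\in V^*$, equivariantly in $\chi$, such that $\chi e^{i\xi_\chi}$ has finite order.

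For $x\in V$, let $X(x)$ act on $E_\chi$ by $i\xi_\chi(x)$. These are commuting real skew-symmetric matrices. They satisfy $\sigma(\gamma)X(x)\sigma(\gamma)^{-1}=X(gx)$, where $g$ is the linear part of $\gamma$. Therefore
$$\sigma_t(\gamma)=\exp\big(tX(\gamma(0))\big)\,\sigma(\gamma)$$
is a path of representations, and $\sigma_1(A)$ is finite. ∎

Fix an odd prime $p$. By Lemma 7 we may assume that the image $G$ of $\Lambda$ in $F\times\mathrm{SO}(n)$ is finite. Passing to the preimage of a Sylow $p$-subgroup does not change the $p$-part of the order of $\hat e$. So we assume from now on that **$G$ is a $p$-group**.

Choose the flat metric to be rational on $A$. Every nontrivial irreducible real representation of $G$ has an invariant complex structure. Since $\dim V$ is odd, there is a nonzero $G$-invariant $z\in A$. Replacing it by a multiple, assume $\sigma(z)=1$. Give $U=z^\perp$ and $E=\mathbb R^n$ invariant orthogonal complex structures. Their complex dimensions are $m-1$ and $m$. The complex orientation of $E$ may differ from the given one, but this only affects the sign of $\hat e$.

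Translation length in the direction of $z$ is a homomorphism from $\Lambda$ onto an infinite cyclic group. Let $\Lambda_0$ be its kernel and $G_0$ the image of $\Lambda_0$ in $G$. Then $G/G_0$ is cyclic. The group $\Lambda_0$ acts freely and cocompactly on $U$, so $Y=U/\Lambda_0$ is a closed flat Kähler manifold.

Let $R(G)$ be the complex representation ring. Write $\lambda(U)=\sum_j(-1)^j\bigwedge^jU$; its character is $g\mapsto\det(1-g|U)$. For $x\in R(G)$, let
$$\delta(x)=\det\big(x^{G_0}\big)\in\mathrm{Hom}(G/G_0,\mathbb C^*).$$

**Proposition 8.** The order of $\hat e(C,\sigma)$ equals the order of $\delta\big(\lambda(U)\lambda(E^*)\big)$.

*Proof.* The finite cyclic group $Z=\Lambda/(\Lambda_0\times\langle z\rangle)$ acts holomorphically on $Y$ and on the flat bundle over $Y$ defined by $E$. We have $C=(Y\times S^1)/Z$, where $Z$ acts freely on $S^1$ by rotations. Extend this to the scalar action on $S^3\subset\mathbb C^2$, and form the fibre bundle
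$$q:X=(Y\times S^3)/Z\longrightarrow B=S^3/Z.$$

The flat bundle $E$ extends to $X$, and $C$ is the preimage of a loop generating $\pi_1B$. So $\hat e(C,\sigma)$ has the same order as $q_!\hat e(E)\in H^1(B;\mathbb R/\mathbb Z)$. The Bockstein $H^1(B;\mathbb R/\mathbb Z)\to H^2(B;\mathbb Z)$ is an isomorphism. Hence this is also the order of $q_!c_m(E)$.

We claim that
$$q_!c_m(E)=c_1\big(q_!\lambda(E^*)\big), \tag{2}$$
where the push-forward on the right is taken in K-theory.

Let $i:S\to X$ be the zero set of a transverse section of $E$. It is a closed 1-manifold, since $\dim X=2m+1$. We have $i_!1=c_m(E)$ in cohomology and $i_!1=\lambda(E^*)$ in K-theory. The composite $j=qi$ is homotopic to an embedding of a link in $B$. Its K-orientation is determined by its ordinary orientation, because $H^2(S;\mathbb Z)=0$. So in K-theory $j_!1=1-[\mathcal L^*]$, where $\mathcal L$ is the line bundle whose first Chern class is the cohomology class $j_!1$. This proves (2).

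By the families index theorem [AS], $q_!\lambda(E^*)$ is the flat virtual bundle on $B$ associated with the virtual $Z$-module $\sum_j(-1)^jH^{0,j}(Y,\lambda(E^*))$. For any representation $E'$ of $G$,
$$H^{0,j}(Y,E')=\big(\textstyle\bigwedge^j\overline U^{\,*}\otimes E'\big)^{G_0}.$$
Indeed, on a finite torus cover where $E'$ is trivial, the harmonic forms are the constant forms. Since $\overline U^{\,*}\cong U$, the virtual module is $(\lambda(U)\lambda(E^*))^{G_0}$. Its first Chern class in $H^2(B;\mathbb Z)\cong\mathrm{Hom}(Z,\mathbb C^*)$ is its determinant. ∎

**Lemma 9.** Let $I$ be the kernel of the restriction $R(G)\to R(G_0)$. Then $\delta$ is trivial on $I^2$.

*Proof.* Let $\tau$ generate the character group of $G/G_0$. Let $E_1,E_2$ be irreducible representations of $G$. If $\mathrm{Hom}_{G_0}(E_1,E_2)\ne0$, this representation of $G/G_0$ contains some $\tau^j$, and then $E_2\cong E_1\otimes\tau^j$.

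So irreducibles in different $\tau$-orbits have disjoint restrictions to $G_0$. The coefficients of an element of $I$ therefore sum to zero on each orbit. Hence $I=(1-\tau)R(G)$.

Finally, $((1-\tau)^2y)^{G_0}=(1-\tau)^2y^{G_0}$, and each $\tau^j-2\tau^{j+1}+\tau^{j+2}$ has trivial determinant. ∎

**Proposition 10.** Suppose that $G$ is a $p$-group with $p$ odd.
1. If $U^G\neq0$, then $\hat e(C,\sigma)=0$. This holds in particular if $b_1(C)\ge2$.
2. If $p\ge5$, then $\hat e(C,\sigma)=0$.
3. If $p=3$, then $3^{\nu+1}\hat e(C,\sigma)=0$.

*Proof.* (1) In this case $\lambda(U)=0$. Recall also that $b_1(C)=\dim V^G$.

(2) Assume $U^G=0$. Every $g\in G_0$ has eigenvalue 1 on $U$, because an affine map whose linear part has no eigenvalue 1 has a fixed point, and $\Lambda_0$ acts freely.

The real representation underlying $U$ is defined over $\mathbb Q$. So the set of irreducible constituents of $U\oplus\overline U$ is a union of Galois orbits. The field of values of a nontrivial irreducible character $\chi$ of $G$ contains $e^{2\pi i/p}$, as one sees by evaluating on a central element of order $p$ in $G/\ker\chi$. Each orbit therefore has at least $p-1\ge4$ members, and at least two of them occur in $U$.

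Consequently we can write $U=U_1\oplus U_2$, where each $U_i$ contains a member of every one of these orbits. An element of $G$ has fixed spaces of equal dimension in Galois conjugate representations. So every $g\in G_0$ has eigenvalue 1 on both $U_1$ and $U_2$. Thus $\lambda(U_1),\lambda(U_2)\in I$, and
$$\lambda(U)=\lambda(U_1)\lambda(U_2)\in I^2.$$
Apply Lemma 9 and Proposition 8.

(3) The rational form of $U$ has dimension $n-2$. So it has an irreducible summand $N$ whose dimension is not divisible by $3^{\nu+1}$. By (1), we may assume that $N$ is nontrivial.

We claim that some subgroup $K\le G$ of index $\frac32\dim N$ fixes a nonzero vector of $N$. This is a classical induction argument, going back to Roquette. We may assume that $N$ is faithful. If $G$ is cyclic, take $K=1$. Otherwise (P) gives a normal subgroup $(\mathbb Z/3)^2$. This subgroup has no faithful irreducible rational representation, so the restriction of $N$ to it is not isotypic. By Clifford's theorem, $N$ is induced from an irreducible representation of a proper subgroup. That representation is nontrivial because $N^G=0$. The claim follows by induction on $|G|$.

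The index of $K$ is a power of 3, so it divides $3^{\nu+1}$. On the corresponding cover of $C$, the invariant vanishes by (1). ∎

**Example 11.** Let $\omega=e^{2\pi i/3}$. Put $\Lambda_1=\mathbb Z$ and $\chi_1(k)=\omega^k$. Inductively define
$$\Lambda_{j+1}=\mathbb Z[\omega]\rtimes_{\chi_j}\Lambda_j,\qquad\chi_{j+1}(a,\gamma)=\omega^{\,a\bmod(1-\omega)},$$
using $\mathbb Z[\omega]/(1-\omega)=\mathbb Z/3$. Then $\Lambda_m$ acts freely and cocompactly on $\mathbb R\times\mathbb C^{m-1}$, with $U=\chi_1+\dots+\chi_{m-1}$.

Take $E=2\chi_m+\sum_{1<j<m}\chi_j$. Then $G=(\mathbb Z/3)^m$ and $G_0=\ker\chi_1$, and
$$\big(\lambda(U)\lambda(E^*)\big)^{G_0}=2^{m-2}(1-\chi_1).$$
By Proposition 8, $\hat e$ has order 3.

Lemmas 2 and 4, Propositions 6 and 10, and Examples 3 and 11 prove Theorem C. With Proposition 1, they prove Theorem A. ∎

## 6. Proof of Theorem B

### 6.1. Two right-angled polytopes

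We work in Klein models and include the ideal vertices in our polytopes.

Let $P\subset\mathbb R^4$ be the ideal right-angled 24-cell, defined by $\alpha\cdot x\le1$ for the 24 vectors $\alpha=\pm e_i\pm e_j$, $i\ne j$. Its vertices are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Two facets $P_\alpha,P_\beta$ are adjacent exactly when $\alpha\cdot\beta=1$. Let $W$ be the Coxeter group generated by the reflections $r_\alpha$ in the facets.

As in [KM], colour the facet $\pm e_i\pm e_j$ by the partition $ij|kl$ of $\{1,2,3,4\}$. Adjacent facets have different colours. Each vertex link is a cube whose opposite faces have equal colours. Let $\Gamma_1$ be the kernel of the map $W\to\mathbb F_2^3$ sending $r_\alpha$ to the basis vector of its colour. Then $\Gamma_1$ has index 8, is torsion-free, preserves orientation, and has only toric cusps.

Next give $\mathbb R^5$ the Lorentzian form $\sum x_i^2-\frac14(\sum x_i)^2$, with Klein model in the hyperplane $\sum x_i=4$. Let $Q$ be defined there by $x_i+x_j\le2$ for all $i\neq j$. This is the right-angled 4-polytope of [PV].

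The facet $Q_{ij}$ has unit normal $e_i+e_j$. So the reflections $s_{ij}$ and $s_{kl}$ in these facets commute whenever $\{i,j\}$ meets $\{k,l\}$. The vertices of $Q$ are:

- five finite vertices $a_i$, with $i$-th coordinate $4/3$ and all others $2/3$, where $a_i$ lies on the facets whose label contains $i$;
- five ideal vertices $b_k$, with $k$-th coordinate $0$ and all others $1$, where $b_k$ lies on the facets whose label omits $k$.

There are 30 two-dimensional faces and 30 edges. By the orbifold Gauss–Bonnet formula,
$$\frac{2\,\mathrm{Vol}(Q)}{\mathrm{Vol}(S^4)}=1-\frac{10}2+\frac{30}4-\frac{30}8+\frac5{16}=\frac1{16}.$$

### 6.2. A map of degree one

Label the facets of $P$ by facets of $Q$ as follows, reading the indices $1,\dots,4$ cyclically:
$$f(e_i+e_j)=\{i,j\},\qquad f(e_i-e_j)=\{i,5\},\qquad f(-e_i-e_{i+1})=\{i+2,5\},$$
$$f(-e_1-e_3)=\{2,5\},\qquad f(-e_2-e_4)=\{3,5\}.$$

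Adjacent facets share a term $+e_i$ or a term $-e_i$. In the first case both labels contain $i$, and in the second both contain 5. So adjacent facets have labels that meet.

Let $\tau=(1\,2\,3\,4)$ act on $P$ and $Q$ by permuting coordinates. It reverses both orientations, and
$$f(\tau\alpha)=\tau f(\alpha)\quad\text{for }\alpha\ne-e_2-e_4. \tag{3}$$

We define $h:P\to Q$ to be linear on each simplex of the barycentric subdivision, with the following values on its vertices.

Let $\phi$ be a face of $P$ of positive dimension, possibly $P$ itself. It lies in at most three facets, and their labels meet pairwise. So $\bigcap_{P_\alpha\supset\phi}Q_{f(\alpha)}$ is a face of $Q$ of positive dimension, the empty intersection being $Q$. Send the barycentre of $\phi$ to the barycentre of this face.

Send $e_i$ to $a_i$ and $-e_i$ to $a_5$. For a vertex $\frac12(\pm1,\pm1,\pm1,\pm1)$, let $J$ be the set of positions of its plus signs. Send this vertex to:

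- $a_5$, if $|J|\le1$;
- the barycentre of the edge $Q_{ij}\cap Q_{i5}\cap Q_{j5}$, if $J=\{i,j\}$;
- $b_k$, if $J=\{1,2,3,4\}\setminus\{k\}$;
- $b_5$, if $|J|=4$.

In each case, a vertex of $P_\alpha$ is sent into $Q_{f(\alpha)}$. For $J=\{i,j\}$ this uses that $f(-e_k-e_l)$ is $\{i,5\}$ or $\{j,5\}$, where $\{k,l\}$ is the complement of $J$. By convexity,
$$h(P_\alpha)\subset Q_{f(\alpha)}\quad\text{for all }\alpha. \tag{4}$$

The only preimage of the extreme point $b_5$ is $\frac12(1,1,1,1)$. The facets $P_{e_i+e_j}$ at this vertex correspond bijectively to the facets $Q_{ij}$ at $b_5$, with the same adjacencies. So $h$ maps the barycentric star of this vertex isomorphically onto that of $b_5$. Hence $h:(P,\partial P)\to(Q,\partial Q)$ has degree $\pm1$.

### 6.3. Normalized volume 1/2

Since adjacent facets have labels that meet, $\rho(r_\alpha)=s_{f(\alpha)}$ defines a representation of $W$. By (4), $h$ extends to a $\rho$-equivariant map on the tessellation by copies of $P$, including its ideal vertices.

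An element $w$ preserves orientation exactly when $\rho(w)$ does. So in (V2) every tile contributes $\deg(h)\,\mathrm{Vol}(Q)$. Therefore
$$v(\rho|_{\Gamma_1})=\pm\frac8{16}=\pm\frac12.$$
Conjugating by a reflection changes the sign. This proves part 1.

### 6.4. Normalized volume 1/4

Let $\mathcal A=\{\pm e_1\pm e_3\}$, and let $\mathcal B$ index the sixteen facets of colours $12|34$ and $14|23$. Pair the facets of $P$ by
$$r_\beta\quad(\beta\in\mathcal B),\qquad t_\alpha=r_{\tau\alpha}\,\tau:P_\alpha\to P_{\tau\alpha}\quad(\alpha\in\mathcal A).$$

All these maps lie in the discrete group $W\rtimes\langle\tau\rangle$ and preserve its symmetric horoball packing. The eight facets of colour $13|24$ are pairwise non-adjacent. By Poincaré's polyhedron theorem, the pairings generate a lattice $\Delta$ with fundamental domain $P$. Its defining relations are the Coxeter relations among the $r_\beta$, together with
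$$t_\alpha r_\beta t_\alpha^{-1}=r_{\tau\beta}\qquad(\alpha\cdot\beta=1).$$

Define
$$\rho(r_\beta)=s_{f(\beta)},\qquad\rho(t_\alpha)=s_{f(\tau\alpha)}\,\tau.$$
The relations hold by (3) and because adjacent facets have labels that meet. Again $\rho$ respects orientation type.

For $\alpha\in\mathcal A$ we have $h\tau=\tau h$ on $P_\alpha$. Indeed, the rule on vertices is $\tau$-equivariant, and no face of $P_\alpha$ of positive dimension lies in the exceptional facet of (3). Together with (4), this gives $h\,t_\alpha=\rho(t_\alpha)h$ on $P_\alpha$. So $h$ extends equivariantly.

Let $\Delta$ act on $\mathbb F_2^2$ as follows. Each $r_\beta$ translates by $(1,0)$ or $(0,1)$ according to its colour, and each $t_\alpha$ swaps the coordinates. This respects the relations because $\tau$ swaps the two colours. Let $\Gamma_2$ be the stabilizer of $0$. It has index 4.

A generator changes the sum of the coordinates exactly when it reverses orientation, so $\Gamma_2$ preserves orientation. The stabilizer in $\Delta$ of a point $x\in P\cap\mathbb H^4$ is generated by the $r_\beta$ with $\beta\in\mathcal B$ and $x\in P_\beta$. These have distinct colours, so the stabilizer acts freely on $\mathbb F_2^2$. Hence $\Gamma_2$ is torsion-free. As before,
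$$v(\rho|_{\Gamma_2})=\pm\frac4{16}=\pm\frac14.$$
This proves part 2.

### 6.5. A denominator divisible by 3

We use the convex hull construction of Scott, in the cusped form of [ALR].

Pass to the upper half-space model with the vertex $e_4$ of $P$ at $\infty$, and let $\theta=(1\,2\,3)$. We may assume that $P$ lies over $[0,1]^3$ and that $\theta$ permutes the coordinates of $\mathbb R^3$ cyclically. Let $\Lambda\subset W\rtimes\langle\theta\rangle$ be generated by the translations $\{a\in2\mathbb Z^3:\sum a_i=0\}$ and the map $x\mapsto\theta x+(2,2,2)$.

This is the group $\Lambda_2$ of Example 11. So it has a representation $\sigma$, by scalar cube roots of unity on $\mathbb C^2$, such that $\hat e(\mathbb R^3/\Lambda,\sigma)$ has order 3.

**The target.** Let $\Pi$ be the compact right-angled 120-cell, centred at $o\in\mathbb H^4$. Its symmetries include left multiplication by the binary icosahedral group, which contains an element of order 3. So we may regard $\sigma(\Lambda)$ as a group of symmetries of $\Pi$ fixing $o$.

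Choose a continuous equivariant map $s:\mathbb R^3\to\partial\Pi\cong S^3$. Choose open neighbourhoods $O_j\subset\partial\Pi$ of the facets $\Pi_j$, permuted by $\sigma(\Lambda)$, such that $O_j$ meets $O_k$ only if $\Pi_j$ meets $\Pi_k$. The map $s$ is uniformly continuous. So there is $\varepsilon>0$ such that $s$ maps each closed ball of radius less than $\varepsilon$ into some $O_j$.

**The lattice.** The walls of the tessellation by $P$ are vertical half-spaces and hemispheres. The hemispheres miss a horoball at $\infty$, so their radii are bounded. Let $R$ be the closed region above all hemispherical walls of radius less than $\varepsilon$. It is a convex, right-angled, $\Lambda$-invariant union of tiles, and it contains a horoball at $\infty$.

We check that $R$ consists of finitely many $\Lambda$-orbits of tiles. By local finiteness of the walls and cocompactness of $\Lambda$ on $\mathbb R^3$, there is a bound $K$ on the number of hemispherical walls of radius at least $\varepsilon$ that meet any one vertical line. A generic upward vertical ray from a tile of $R$ therefore crosses at most $K$ walls, and it ends in a tile with a vertex at $\infty$. The tiles at $\infty$ form finitely many $\Lambda$-orbits, so the same holds for the tiles of $R$.

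Let $W_R$ be the reflection group of $R$. Then $\Delta'=W_R\rtimes\Lambda$ is a lattice. Since $W\rtimes\langle\theta\rangle$ normalizes $\Gamma_1$, we can form
$$\Gamma_3=(W_R\cap\Gamma_1)\rtimes\Lambda.$$
This group is torsion-free and preserves orientation. Its index $k$ in $\Delta'$ divides 8.

**The representation.** Each facet $\phi$ of $R$ lies on a hemisphere over a closed ball $B_\phi\subset\mathbb R^3$ of radius less than $\varepsilon$. Choose $j(\phi)$ with $s(B_\phi)\subset O_{j(\phi)}$. We can do this equivariantly, because $\Lambda$ acts freely on the centres of the balls.

If two facets of $R$ meet, then so do their balls. The corresponding facets of $\Pi$ are then equal or orthogonal. Hence there is a representation $\rho$ of $\Delta'$ that equals $\sigma$ on $\Lambda$ and sends the reflection in $\phi$ to the reflection in $\Pi_{j(\phi)}$. It respects orientation type.

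**The cusps.** The stabilizer of $\infty$ in $\Delta'$ is $\Lambda$. So the sections of the cusps of $\Gamma_3$ in the orbit $\Delta'\infty$ cover $\mathbb R^3/\Lambda$ with total degree $k$. Since $w$ and $\rho(w)$ have the same orientation type, (E1) shows that these cusps together contribute $\pm k\,\hat e(\mathbb R^3/\Lambda,\sigma)$ in Proposition 1. This element has order 3.

Every other cusp point is $\Delta'$-equivalent to an ideal vertex $\xi\ne\infty$ of a tile in $R$. Suppose $w\gamma\,\xi=\xi$ with $w\in W_R$ and $\gamma\in\Lambda$. The closed chamber $R$, including these ideal vertices, is a strict fundamental domain for $W_R$. Hence $\gamma\xi=\xi$. Since $\Lambda$ acts freely on $\mathbb R^3$, we get $\gamma=1$.

So all the remaining cusp groups of $\Gamma_3$ lie in $W_R\cap\Gamma_1$, and these cusps are toric. By Lemma 2, their contributions have order at most 2. Proposition 1 now shows that $v(\rho|_{\Gamma_3})$ has denominator 3 or 6. This proves part 3.

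Finally, flat 3-manifolds have holonomy of order 1, 2, 3, 4 or 6, so $B_3=12$. The last assertion of Theorem B follows from Theorem A. ∎
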